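\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{lemdef}[thm]{Lemma and Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\Y}{\mathcal Y}
\newcommand{\ep}{\varepsilon}
\newcommand{\Irr}{\operatorname{Irr}}

\begin{document}

\title[The mirror construction and the Peterson strata]
{The mirror construction for partial flag varieties and the irreducible components of the Peterson strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rietsch showed that the critical locus of the mirror family of Givental and of Batyrev, Ciocan-Fontanine, Kim and van Straten is an open subset of the Peterson stratum $Y_P=\operatorname{Spec}qH^*(SL_N/P)$, and that it can miss whole irreducible components. We classify the components of $Y_P$ and determine which of them are missed, for all partial flag varieties of Picard rank at least three and for a class of those of Picard rank two. In these cases the generic number of critical points is the number of aperiodic words whose letter multiplicities are the block sizes of $P$.
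\end{abstract}
\maketitle

\section{Introduction}

Let $SL_N/P$ be the variety of flags of subspaces of dimensions $n_1<\dots<n_k$ in $\C^N$. Givental \cite{Gi}, for full flags, and Batyrev, Ciocan-Fontanine, Kim and van Straten \cite{BCKS}, in general, attached to it a family of Laurent polynomials, the GBCKS mirror. The same family arises as the potential function of the Gelfand--Cetlin system \cite{NNU}. Its critical points ought to describe the spectrum of the small quantum cohomology ring, which by Peterson's theory is a stratum $Y_P$ of the Peterson variety.

Rietsch \cite{R06} proved that the critical locus embeds in $Y_P$ as an open subset. For full flags this subset is dense, because $Y_P$ is then irreducible by a theorem of Kostant \cite{Ko}. For $Gr_2(\C^4)$ it avoids one of the two components, see also \cite{EHX}. This leaves the question of what the components of $Y_P$ are, and which of them the mirror sees.

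Later work has mostly recovered the missing points by enlarging the mirror \cite{R08,MR,LRYZ,CK}, or has developed the results of \cite{R06} on total positivity \cite{AZ,AGZ}. For Grassmannians the points of $Y_P$ are given explicitly by roots of unity \cite{R01}, and the question comes down to the vanishing of rectangular Schur polynomials at these points \cite{Ca}. We know of no general answer between the two extremes of Grassmannians and full flags.

In this paper we answer the question for all $k\ge3$. Let $l_1,\dots,l_{k+1}$ be the block sizes of $P$ and let $g$ be their greatest common divisor. We prove that $Y_P$ has exactly $\sum_{d\mid g}d$ irreducible components, and that the mirror sees exactly $g$ of them (Theorem~\ref{t:main}). For generic quantum parameters the number of critical points is
\[
\sum_{d\mid g}\mu(d)\,\frac{(N/d)!}{(l_1/d)!\cdots(l_{k+1}/d)!},
\]
where $\mu$ is the M\"obius function. In particular the quantum cohomology ring is an integral domain, and the mirror has the expected number of critical points, if and only if $g=1$. Aperiodic words have appeared before in an upper bound for a related potential on Grassmannians \cite{CE}.

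For $k=2$ we prove the same statements when $n_1$ or $n_2$ is prime to $N$, and when $n_2=n_1+1$. We have not been able to treat the remaining two-step flag varieties. For $k=1$ the statements are false, see Section~\ref{s:ex}.

The proof lets one quantum parameter tend to infinity, so that $Y_P$ degenerates to the product of the strata of a Grassmannian and of a shorter flag variety. This is a geometric counterpart of the filtrations of Leung and Li \cite{LL}, and is set up in Section~\ref{s:glue}. In Section~\ref{s:two} we find the connected components for $k=2$, and control the limits of the irreducible ones by counting zeros. The main step, in Section~\ref{s:sing}, is that components which meet for $k=2$ merge when a third step is attached. The theorem is deduced in Section~\ref{s:proof}.

\section{Notation}

Let $l=(l_1,\dots,l_{k+1})$ be a composition of $N$ with $k\ge1$. We put $n_j=l_1+\dots+l_j$ and $g=\gcd(l_1,\dots,l_{k+1})$, and let $P\subset SL_N(\C)$ be the parabolic with block sizes $l_j$. The multinomial coefficient is written $\binom Nl$, and $\mu_n$ is the group of $n$-th roots of unity.

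The \emph{continuants} in variables $F_1,\dots,F_{k+1},q_1,\dots,q_k$ are defined by
\[
K_{[i,i-2]}=0,\qquad K_{[i,i-1]}=1,\qquad K_{[i,j]}=F_jK_{[i,j-1]}-q_{j-1}K_{[i,j-2]}.
\]
They are tridiagonal determinants, and can equally be expanded from the left. We abbreviate
\[
K_j=K_{[1,j]},\qquad K=K_{k+1},\qquad A=K_k,\qquad B=K_{[2,k+1]}.
\]
Reversing the order of the variables fixes $K$ and exchanges $A$ and $B$. The substitution
\begin{equation}\label{e:hom}
F_i\mapsto\lambda_iF_i,\qquad q_i\mapsto\lambda_i\lambda_{i+1}q_i
\end{equation}
multiplies $K_j$ by $\lambda_1\cdots\lambda_j$. Induction on $j$ gives Euler's identity
\begin{equation}\label{e:euler}
K_jB-K_{[2,j]}K=q_1\cdots q_j\,K_{[j+2,k+1]},\qquad 0\le j\le k.
\end{equation}

\section{Quantum cohomology and the Peterson strata}

\subsection{}
The ring $qH^*(SL_N/P)$ is a free $\C[q_1,\dots,q_k]$-module on the Schubert classes, and its structure constants are nonnegative integers. It is generated by the $q_j$ and by the Chern classes $\sigma^{(j)}_i$ of the successive quotients of the tautological flag. Put
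\[
F_j(x)=x^{l_j}+\sigma^{(j)}_1x^{l_j-1}+\dots+\sigma^{(j)}_{l_j}.
\]
We multiply each $q_j$ by a suitable sign, once and for all. Then by \cite{AS,Kim,CF} the defining relations are the $N$ coefficients of the identity
\begin{equation}\label{e:rel}
K=x^N,
\end{equation}
and by Peterson's theorem the spectrum is $Y_P$; see \cite[Theorems 3.2 and 4.2]{R06}. We use only the description \eqref{e:rel}, and write $Y_l=Y_P$.

The map $q:Y_l\to\C^k$ is finite and flat of degree $\binom Nl$, so every component maps onto $\C^k$. Let $Y_l^\circ$ be the open subset where all $q_j\ne0$, and let $\Irr(l)$ be its set of irreducible components, which we identify with that of $Y_l$. Rescaling $x$ defines a $\C^*$-action, for which $\deg\sigma^{(j)}_i=i$ and $\deg q_j=l_j+l_{j+1}$.

On $Y_l^\circ$ we have $AB\equiv q_1\cdots q_k\bmod x^N$ by \eqref{e:euler}. Hence $A(0)$ and $B(0)$ are units, and we can define functions $b_i$ by
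\begin{equation}\label{e:b}
\sum_i b_ix^i=B(x)/B(0)\equiv A(0)/A(x)\mod x^N .
\end{equation}

\subsection{}\label{s:period}
For $d\mid g$ the substitution $x\mapsto x^d$ gives a closed embedding $Y_{l/d}\to Y_l$ over $\C^k$, whose image is a union of components. The \emph{period} of $C\in\Irr(l)$ is the largest $d$ such that all $F_j$ are polynomials in $x^d$ on $C$. We call $C$ \emph{primitive} if its period is $1$. The components of period $d$ are the images of the primitive components of $Y_{l/d}$.

\subsection{}
Since $K_{j+1}\equiv-q_jK_{j-1}\bmod K_j$, the resultants satisfy $\operatorname{Res}(K_{j+1},K_j)=\pm q_j^{n_j}\operatorname{Res}(K_j,K_{j-1})$. So $A(0)^N=\pm\prod_jq_j^{n_j}$, with a sign depending only on $l$. For $d\mid g$ the function
\[
\kappa_d=A(0)^{N/d}\prod_jq_j^{-n_j/d}
\]
on $Y_l^\circ$ therefore takes values in a fixed coset of $\mu_d$, and is locally constant. We call the elements of this coset \emph{admissible}. Note that $\kappa_d=\kappa_g^{g/d}$, and that reversing $l$ replaces $\kappa_d$ by its inverse.

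\subsection{}\label{s:neck}
For $k=1$ the relation is $F_1F_2=x^N+q$, and $q$ is \'etale on $Y_l^\circ$. Up to rescaling, the roots of $F_1$ and $F_2$ are complementary subsets of $\mu_N$. The components correspond to such subsets up to rotation, and we call them \emph{necklaces}. Every element of $\mu_N$ is the product of $l_1$ distinct elements, so $\kappa_d$ takes all admissible values.

A necklace is \emph{unbalanced} if the roots of $F_1$, or equivalently those of $F_2$, have nonzero sum. By complex conjugation this means that $F_1'(0)\neq0$, or equivalently $F_2'(0)\ne0$. Unbalanced necklaces are primitive. An example is the \emph{arc}, where the roots of $F_1$ are consecutive.

\section{The GBCKS construction and the components of $Y_P$}

\subsection{}
Consider the Young diagram
\[
\Lambda=\bigcup_{j=1}^k\{(r,s)\mid 1\le r\le n_j,\ 1\le s\le N-n_j\}.
\]
Form the graph whose vertices are the boxes of $\Lambda$ and its $k+1$ addable boxes, with all possible arrows $(r,s)\to(r,s+1)$ and $(r,s)\to(r-1,s)$. This is the graph of \cite[Section 5]{R06}, where our vertex $(r,s)$ is called $(N-s,r)$.

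Let $Z^\circ$ be the torus of $\C^*$-valued functions $z$ on the vertices, modulo a common scalar. An arrow takes the value $z_{\rm head}/z_{\rm tail}$, and the phase function $\mathcal F$ is the sum of all arrows. The ratios of $z$ at consecutive addable boxes define $\tilde q:Z^\circ\to(\C^*)^k$. The critical locus $Z^{\circ,crit}$ of $\mathcal F$ along the fibers of $\tilde q$ is cut out by one equation for each box of $\Lambda$: the arrows entering it and those leaving it have equal sums.

\begin{thm}[{Rietsch \cite[Theorem 7.2 and Proposition 8.3]{R06}}]\label{t:R}
There is an open embedding of schemes $\phi:Z^{\circ,crit}\to Y_P$ which identifies $\tilde q$ with the quantum parameters. The pullback of $\sigma_1^{(1)}$ is one of the arrows.
\end{thm}

\subsection{}
Our main result determines the closure of the image.

\begin{thm}\label{t:main}
Suppose that $k\ge3$, or that $k=2$ and one of the numbers $\gcd(n_1,N)$, $\gcd(n_2,N)$, $n_2-n_1$ equals $1$.
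\begin{enumerate}
\item $Y_P$ has exactly one primitive component for each of the $g$ admissible values of $\kappa_g$. It has $g/d$ components of period $d$ for each $d\mid g$, and so $\sum_{d\mid g}d$ components in all.
\item The closure of $\phi(Z^{\circ,crit})$ is the union of the primitive components.
\item On a generic fiber of $\tilde q$ the function $\mathcal F$ has exactly
\[
\sum_{d\mid g}\mu(d)\binom{N/d}{l/d}
\]
critical points, all of them nondegenerate.
\end{enumerate}
\end{thm}

\begin{cor}\label{c:main}
Suppose that $k\ge3$, or that $k=2$ and $N$ is a prime power. The following are equivalent.
\begin{enumerate}
\item $\gcd(n_1,\dots,n_k,N)=1$.
\item $qH^*(SL_N/P)$ is an integral domain.
\item $\phi(Z^{\circ,crit})$ is dense in $Y_P$.
\item The totally positive part of $Y_P$ is Zariski dense.
\end{enumerate}
\end{cor}

\section{Gluing of components}\label{s:glue}

\subsection{}
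Let $k\ge2$. Put $M=l_k+l_{k+1}$, $l'=(l_1,\dots,l_{k-1},M)$ and $l''=(l_k,l_{k+1})$. Write $R=F_kF_{k+1}-q_k$ and substitute
\[
F_k=\ep^{-l_k}U(\ep x),\quad F_{k+1}=\ep^{-l_{k+1}}V(\ep x),\quad q_{k-1}=\ep^{l_{k+1}}u,\quad q_k=\ep^{-M}v .
\]
Then \eqref{e:rel} becomes
\begin{equation}\label{e:fam}
RK_{k-1}-uV(\ep x)K_{k-2}=x^N,\qquad U(y)V(y)=\ep^MR(y/\ep)+v .
\end{equation}
Let $\Y$ be the scheme defined by \eqref{e:fam}, where $F_1,\dots,F_{k-1},R,U,V$ are monic, $q_1,\dots,q_{k-2},u,v$ are invertible, and $\ep$ is arbitrary. Its open part $\ep\ne0$ is $Y_l^\circ\times\C^*$. Its fiber at $\ep=0$ is $Y^\circ_{l'}\times Y^\circ_{l''}$, where the last quantum parameter of the first factor is $uV(0)$. The map
\[
\pi=(q_1,\dots,q_{k-2},u,v,\ep):\Y\to(\C^*)^k\times\C
\]
has finite fibers. Counting equations shows that $\Y$ is a complete intersection of pure dimension $k+1$.

\begin{lemdef}\label{l:glue}
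The map $q:Y_l\to\C^k$ is generically \'etale, and $Y_l$ is reduced. For $C\in\Irr(l')$ and $T\in\Irr(l'')$, the scheme $\Y$ is smooth at a general point of $C\times T$. So $C\times T$ lies in a unique component of $\Y$, and we denote the corresponding element of $\Irr(l)$ by $C\lhd T$. Every element of $\Irr(l)$ is of this form.
\end{lemdef}

\begin{proof}
By induction $q$ is generically \'etale on $Y_{l'}$. A general fiber of $\pi$ over $\ep=0$ therefore consists of $\binom N{l'}\binom M{l''}=\binom Nl$ reduced points, at which $\pi$ is \'etale. For small $\ep\ne0$ they deform to $\binom Nl$ distinct points of a fiber of $q$, which make up that whole fiber. Hence $q$ is generically \'etale, and $Y_l$ is reduced by flatness. Every component meets this fiber, which gives the last assertion.
\end{proof}

Reversing $l$, we define $S\rhd C\in\Irr(l)$ for $S\in\Irr(l_1,l_2)$ and $C\in\Irr(l_1+l_2,l_3,\dots,l_{k+1})$.

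\begin{lem}\label{l:props}
The following statements and their mirror images hold.
\begin{enumerate}
\item The period of $C\lhd T$ is the greatest common divisor of the periods of $C$ and $T$.
\item $\kappa_d(C\lhd T)=\kappa_d(C)\kappa_d(T)$ for $d\mid g$.
\item A polynomial in $b_1,\dots,b_{N-1}$ which is not identically zero on $C$ is not identically zero on $C\lhd T$.
\item If $k\ge3$ then $(S\rhd C)\lhd T=S\rhd(C\lhd T)$.
\end{enumerate}
\end{lem}

\begin{proof}
Being a polynomial in $x^d$ is a closed condition. Conversely, replacing $x,y,\ep$ by their $d$-th powers turns solutions of \eqref{e:fam} for $l/d$ into solutions for $l$. This proves (1).

Since $A(0)F_{k+1}(0)=q_kK_{k-1}(0)$, we have
\[
\kappa_d=\Big(K_{k-1}(0)^{N/d}\,(uV(0))^{-n_{k-1}/d}\prod_{j\le k-2}q_j^{-n_j/d}\Big)\cdot\Big(v^{l_{k+1}/d}V(0)^{-M/d}\Big).
\]
At $\ep=0$, where $U(0)V(0)=v$, the two factors are $\kappa_d(C)$ and $\kappa_d(T)$. This proves (2).

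The polynomial $B=RK_{[2,k-1]}-uV(\ep x)K_{[2,k-2]}$ is regular on $\Y$, and at $\ep=0$ it is the polynomial $B$ of $Y_{l'}$. This gives (3). For the mirror image use $A$ and \eqref{e:b}.

For (4), make the substitutions at both ends at once, with independent parameters $\ep_1,\ep_2$. (For $k=3$ both of them rescale $q_2$.) As above, the resulting family is \'etale over its parameter space at a general point of $S\times C\times T$. Take a small polydisc around such a point. Its points with $\ep_1\ep_2\ne0$ lie in a single component of $Y_l$. Those where exactly one $\ep_i$ vanishes lie in $S\times(C\lhd T)$ and in $(S\rhd C)\times T$, respectively. So this component equals both sides of (4).
\end{proof}

\begin{cor}\label{c:exist}
Let $k\ge2$ and $1\le j\le k$. Every admissible value of $\kappa_g$ is taken on a primitive component which is obtained from the arc in $\Irr(n_j,N-n_j)$ by successively gluing on $k-1$ necklaces.
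\end{cor}

\begin{proof}
All components so obtained are primitive by Lemma~\ref{l:props}(1). Now vary one of the necklaces, and use Section~\ref{s:neck} and Lemma~\ref{l:props}(2).
\end{proof}

\section{Two-step flag varieties}\label{s:two}

\subsection{}
In this section $l=(a,c,b)$ is arbitrary, and $M=b+c$. Both factors of the fiber $\ep=0$ come from Grassmannians, so $\pi$ is \'etale all along it. Fix $u,v\in\{\pm1\}$ such that the quantum parameters, with their usual signs, are positive for $\ep>0$. Over the path
\[
q=(u\ep^{b},v\ep^{-b-c})
\]
the scheme $Y_l$ splits into $\binom Nl$ \emph{right branches}, along which $F_1$ and $V$ are holomorphic at $\ep=0$. A right branch with limit in $S\times T$ lies on $S\lhd T$. Reversing $l$ gives the \emph{left branches}, over $q=(\pm\ep^{-a-c},\pm\ep^a)$. A monomial $q_1^iq_2^j$ of degree $n=i(a+c)+j(b+c)$ has orders
\begin{equation}\label{e:ord}
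iN-n\qquad\text{and}\qquad jN-n
\end{equation}
along the two paths. In particular distinct monomials of equal degree have distinct orders.

\begin{prop}\label{p:conn}
The level sets of $\kappa_g$ on $Y_l^\circ$ are connected.
\end{prop}

\begin{proof}
Index the Schubert classes $\sigma_w$ by the words $w$ with $a$ letters $1$, $c$ letters $2$ and $b$ letters $3$. For $i<j$ let $I_{ij}=I_{ij}(w)$ count the pairs in which a letter $j$ precedes a letter $i$. Then $\deg\sigma_w=I_{12}+I_{13}+I_{23}$. We claim that the square matrix formed by the values of the functions $\ep^{I_{23}}\sigma_w$ on the right branches is bounded, and has bounded inverse, as $\ep\to0^+$.

The two divisor classes are $H_1=\pm\sigma_1^{(1)}$ and $H_2=\pm\sigma^{(3)}_1$. Their values are $O(1)$ and $O(\ep^{-1})$. Build $w$ from the increasing word by adjacent transpositions. The Chevalley formula and positivity of the structure constants show that $H_1^{I_{12}+I_{13}}H_2^{I_{23}}-\sigma_w$ is a nonnegative combination of Schubert classes when $\ep>0$. As in \cite{R03}, we apply Perron--Frobenius theory to the multiplication matrices. The spectral radius of a nonnegative matrix is monotone in its entries, so $\sigma_w=O(\ep^{-I_{23}})$ on all right branches.

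Next consider the products $s_\lambda(F_1)s_\nu(F_3)$ of Schur polynomials in the roots, with $\lambda\subset a\times(b+c)$ and $\nu\subset b\times c$. By the Leray--Hirsch theorem they give a basis of $H^*(SL_N/P)$, hence a homogeneous $\C[q]$-basis of $qH^*(SL_N/P)$. The change to the Schubert basis has constant determinant. The functions $\ep^{|\nu|}s_\lambda(F_1)s_\nu(F_3)=s_\lambda(F_1)s_\nu(V)$ converge to a basis of the functions on the limit fiber, by the corresponding fact for the two Grassmannians. Since $\sum_{\lambda,\nu}|\nu|=\sum_wI_{23}(w)$, the determinant of our matrix has a nonzero limit. This proves the claim. The same holds on the left, with $I_{12}$ in place of $I_{23}$.

Now let $\chi$ be a locally constant function on $Y_l^\circ$. It has degree $0$. Suppose $q_1^{-i}q_2^{-j}\sigma_w$ occurs in its expansion. Since $\chi$ is bounded, the claim and \eqref{e:ord} give
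\begin{equation}\label{e:ij}
iN\le I_{12}+I_{13},\qquad jN\le I_{13}+I_{23}.
\end{equation}
Add these with weights $a+c$ and $b+c$, and use $i(a+c)+j(b+c)=\deg\sigma_w$. The result is
\[
bI_{12}+aI_{23}-cI_{13}\le0 .
\]
The left side counts the subwords $213$, $132$ and $321$ of $w$. So there are none, which means that $w$ is a cyclic shift of the increasing word, say by $r$ places. Moreover equality holds in \eqref{e:ij}. The right sides of \eqref{e:ij} are congruent to $ra$ and $-rb$ modulo $N$, so $N/g$ divides $r$. Hence the locally constant functions form a space of dimension at most $g$. By Corollary~\ref{c:exist}, $\kappa_g$ has $g$ nonempty level sets, and the proposition follows.
\end{proof}

\subsection{}
On a right branch let $\xi_1,\dots,\xi_a$ be the roots of $F_1$, and let $\theta_1,\dots,\theta_b$ be the inverses of the roots of $V$. Evaluating \eqref{e:fam} at these roots gives
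\[
\xi_i^N=-uV(0)\prod_j(1-\ep\xi_i\theta_j),\qquad \theta_j^{-M}=-v\prod_i(1-\ep\xi_i\theta_j).
\]
We rescale $\xi$, $\theta$ and $\ep$ by holomorphic units so that both prefactors become $1$. These units have modulus one at $\ep=0$. So neither the order of a homogeneous function nor the modulus of its leading coefficient is affected. Put $\Xi_m=\sum\xi_i^m$ and $\Theta_m=\sum\theta_j^m$ for $m\in\Z$. Then
\begin{equation}\label{e:bethe}
\xi_i=\xi_i(0)\exp\Big(-\frac{\Phi(\xi_i)}N\Big),\qquad
\theta_j=\theta_j(0)\exp\Big(\frac1M\sum_{m\ge1}\frac{\ep^m\Xi_m}m\theta_j^m\Big),
\end{equation}
where $\Phi(x)=\sum_{m\ge1}\ep^m\Theta_mx^m/m$, and $\xi_i(0)\in\mu_N$, $\theta_j(0)\in\mu_M$.

Write $\alpha_m=\Xi_m(0)$ and $\beta_m=\Theta_m(0)$, so that $\alpha_{-m}=\bar\alpha_m$ and $\beta_{-m}=\bar\beta_m$. Solving \eqref{e:bethe} recursively shows that, for $r\ge1$, the coefficient of $\ep^r$ in $\Xi_m$ is a linear combination of products
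\begin{equation}\label{e:taylor}
\alpha_{m+i_0}\,\alpha_{i_1}\alpha_{i_2}\cdots\beta_{j_1}\beta_{j_2}\cdots,\qquad i_0+i_1+\dots=j_1+j_2+\dots=r,
\end{equation}
in which all $i_\bullet$ and $j_\bullet$ are positive. The same holds for $\Theta_m$ with $\alpha$ and $\beta$ exchanged. On left branches we define $\alpha_m$ and $\beta_m$ by reversing $l$.

Let $f_m$ and $h_m$ be the $m$-th power sums of the roots of $F_1$ and $F_3$, and let $t_m$ be the $m$-th power sum of the inverse roots of $A$. These are regular functions on $Y_l^\circ$ of degrees $m,m,-m$. Since $F_3A=x^N+q_2F_1$, on a right branch we have
\begin{equation}\label{e:fht}
f_m=\Xi_m,\qquad h_m=\ep^{-m}\Theta_{-m},\qquad t_m=\Xi_{-m}-\ep^m\Theta_m\qquad(0<m<N).
\end{equation}
In this range, reversing $l$ exchanges $f_m$ and $h_m$ and changes the sign of $t_m$.

\begin{prop}\label{p:key}
Every primitive $C\in\Irr(l)$ has a right branch with $\alpha_1\ne0$ and a right branch with $\beta_1\ne0$. In other words $C$ can be written as $S\lhd T$ with $S$ unbalanced, and also as $S\lhd T$ with $T$ unbalanced.
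\end{prop}

\begin{proof}
All functions are restricted to $C$, and only branches of $C$ are considered. Let $J$ be the set of $m\ge1$ such that $\alpha_m\ne0$ or $\beta_m\ne0$ on some right or left branch. Let $L_m\subset\Z$ be the subgroup generated by the elements of $J$ less than $m$, and call $m\geq1$ \emph{initial} if $m\notin L_m$.

On a right branch $\beta_m$ is a weighted homogeneous polynomial in $\beta_1,\dots,\beta_b$. So if $m$ is initial and $\beta_m\ne0$, then $m\le b$. The same argument for the other power sums shows that all initial elements of $J$ are less than $N$.

\smallskip\noindent{\it Step 1.}
Let $\varphi\ne0$ be a homogeneous function, and let $o$ and $o'$ be its average orders on the right and left branches. The norm of $\varphi$ is a nonzero homogeneous Laurent polynomial in $q$. Applying \eqref{e:ord} to any one of its monomials gives
\begin{equation}\label{e:count}
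(a+c)\,o+(b+c)\,o'\le-c\deg\varphi .
\end{equation}

Let $m<N$ be initial. By \eqref{e:taylor}, a nonzero term of order $0<r<m$ in $\Xi_{-m}$ would give
\[
m=(m-i_0)+(j_1+j_2+\cdots)-(i_1+i_2+\cdots)\in L_m .
\]
So there is no such term, and similarly for $\Theta_{-m}$. Hence
\[
t_m=\bar\alpha_m+O(\ep^m),\qquad \ep^mh_m=\bar\beta_m+O(\ep^m).
\]
Let $\rho_m$ and $\tau_m$ be the proportions of right branches with $\alpha_m=0$ and with $\beta_m=0$. Define $\rho'_m$ and $\tau'_m$ likewise on the left. Since $h_m$ is bounded on left branches, \eqref{e:count} and symmetry give
\begin{equation}\label{e:three}
\begin{aligned}
t_m\ne0&\ \Longrightarrow\ (a+c)\rho_m+(b+c)\rho'_m\le c,\\
h_m\ne0&\ \Longrightarrow\ (a+c)\tau_m\le a,\\
f_m\ne0&\ \Longrightarrow\ (b+c)\tau'_m\le b .
\end{aligned}
\end{equation}
In particular $f_m=h_m=t_m=0$ if $m<N$ is initial and not in $J$.

\smallskip\noindent{\it Step 2.}
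Let $m\in J$ be initial. We show that $t_m$, $f_m$ and $h_m$ are all nonzero.

On a right branch write $\Phi=\sum_r\ep^r\Phi_r(x)$. By \eqref{e:taylor}, in each term of the coefficient of $x^i$ in $\Phi_r$ the indices of the $\beta$'s add up to $r$, and those of the $\alpha$'s add up to $r-i$. Thus $\Phi_r=0$ for $r<m$ unless $r\in L_m$. Also
\[
\Phi_m=\sum_{0<i\le m,\ m-i\in L_m}\varphi_ix^i,\qquad \varphi_m=\beta_m/m .
\]
Let $S=\{\xi_1(0),\dots,\xi_a(0)\}$. The $\Phi_r$ with $r<m$ cannot contribute to the coefficient of $\ep^m$ in the solution of \eqref{e:bethe}, since $m\notin L_m$. Therefore
\begin{equation}\label{e:first}
[\ep^m]\,\Xi_i=-\frac iN\sum_{\zeta\in S}\zeta^i\Phi_m(\zeta),\qquad i\in\Z .
\end{equation}

Suppose $t_m=0$. Then $\alpha_m=0$ on all branches, so $\beta_m\ne0$ on some branch. By symmetry we may take this to be a right branch, and then $m\le b$. Each exponent $i<m$ in the sum for $\Phi_m$ is initial and not in $J$. So $t_i=0$ for every exponent $i$ in that sum. By \eqref{e:fht} and \eqref{e:first},
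\[
0=[\ep^m]\,t_i=\frac iN\sum_{\zeta\in S}\zeta^{-i}\Phi_m(\zeta)-i\varphi_i=-\frac iN\sum_{\zeta\in\mu_N\setminus S}\zeta^{-i}\Phi_m(\zeta).
\]
Multiplying by $\bar\varphi_i/i$ and summing gives $\sum_{\zeta\notin S}|\Phi_m(\zeta)|^2=0$. So the polynomial $\Phi_m$ of degree $m$ has $b+c>m$ roots, which is absurd.

Hence $t_m\ne0$. Now \eqref{e:three} gives $\rho_m<1$ and $\rho'_m<1$, so $f_m\ne0$ and $h_m\ne0$.

\smallskip\noindent{\it Step 3.}
Let $d=\min J$, and suppose $d>1$. If $J\subset d\Z$, then both necklaces at the limit of any right branch are stable under $\mu_d$. This contradicts Lemma~\ref{l:props}(1). So we can put $j=\min(J\setminus d\Z)$.

The numbers $d$, $j$ and $j-d$ are initial, and $j-d\notin J$. Thus $f_{j-d}=h_{j-d}=0$ by Step 1. Since $\Phi_d=\beta_dx^d/d$, formula \eqref{e:first} with $m=d$ and $i=j-d$ shows that $\alpha_j\beta_d=0$ on every right branch. The same holds on the left. So $\rho_j+\tau_d\ge1$ and $\rho'_j+\tau'_d\ge1$. By Step 2 we may add the inequalities \eqref{e:three} for $t_j$, $h_d$ and $f_d$. This gives
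\[
(a+c)+(b+c)\le c+a+b,
\]
a contradiction. Hence $1\in J$. Step 2 and \eqref{e:three} now give $\rho_1<1$ and $\tau_1<1$.
\end{proof}

\section{Singular points}\label{s:sing}

\subsection{}
In this subsection we work over any algebraically closed field. Fix a solution of \eqref{e:rel} with all $q_j\ne0$, and call it \emph{singular} if the Jacobian matrix of \eqref{e:rel} has rank less than $N$ there.

We view polynomials of degree at most $n$ as sections of $\OO(n)$ on $\PP^1$. For a local section $\eta=(\eta_i)$ of $\bigoplus_i\OO(l_i)$ put
\[
dK_j(\eta)=\sum_i\frac{\partial K_j}{\partial F_i}\,\eta_i\in\OO(n_j).
\]
Let $\E$ be the kernel of $dK:\bigoplus_i\OO(l_i)\to\OO/x^N$. This map is onto, because $\partial K/\partial F_1=B$ and $B(0)\ne0$. So $\E$ is a vector bundle of rank $k+1$ and degree $0$. It has the global sections
\[
\mathbf t=(F_1,-F_2,F_3,\dots),\qquad \mathbf e=(xF_1',xF_2',\dots).
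\]

Let $(\dot F,\dot q)$ be a first order variation of the monic polynomials and the parameters. Choose constants $\gamma_j$ with $\gamma_j+\gamma_{j+1}=\dot q_j/q_j$, and put $\Gamma_j=\gamma_1+\dots+\gamma_j$. By \eqref{e:hom},
\begin{equation}\label{e:var}
dK_j(\eta)=\dot K_j-\Gamma_jK_j\qquad\text{for }\eta_i=\dot F_i-\gamma_iF_i .
\end{equation}

\begin{lem}\label{l:zeros}
Suppose that the point is singular, and that $\E$ is the direct sum of a trivial bundle and a bundle $\E'$ of rank two. Then the entries of any global section of $\E'$ have two common zeros on $\PP^1$, counted with multiplicity.
\end{lem}

\begin{proof}
Every global section of $\bigoplus\OO(l_i)$ has the form in \eqref{e:var}. If $H^1(\E)=0$, these sections map onto $\OO/x^N$. Then $\dot K$ can be any polynomial of degree less than $N$, and the point is not singular. So $H^1(\E')=H^1(\E)\ne0$, and $\E'\cong\OO(r)\oplus\OO(-r)$ with $r\ge2$. Every global section lies in $\OO(r)$.
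\end{proof}

\begin{cor}\label{c:cusp}
At a singular point for $k=2$, the sections $NF_1-xF_1'$, $NF_2+xF_2'$ and $NF_3-xF_3'$ have two common zeros on $\PP^1$, counted with multiplicity.
\end{cor}

\begin{proof}
The map $dK/x^N:\E\to\OO$ sends $\mathbf t$ to $1$. Take $\E'$ to be its kernel, which contains $N\mathbf t-\mathbf e$.
\end{proof}

\subsection{}
We return to $\C$ and take $k=3$. For fixed $q$, consider the two-form
\[
\omega=\sum_{j=1}^3d\log K_j\wedge d\log K_{j+1}
\]
on the affine space with coordinates $F_1,\dots,F_4$. Symplectic structures for which a continuant is a moment map are studied in \cite{Bo}. We check the properties we need directly.

The $K_j$ are distinct irreducible polynomials. For $j\le3$ the terms of $\omega$ involving $K_j$ add up to $d\log K_j\wedge d\log(K_{j+1}/K_{j-1})$. This has no pole along $K_j=0$, where $K_{j+1}/K_{j-1}$ is the constant $-q_j$. So $\omega$ is regular where $K_4\ne0$, and $\omega-d\log K_3\wedge d\log K_4$ is regular where $K_3\ne0$.

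Evaluating $\omega$ along $x\mapsto(F_j(x))$ thus gives an alternating form $\E\times\E\to\OO$. It is regular at $x=0$ by the definition of $\E$, since $K_3(0)\ne0$. It is regular at infinity because $K_j$ has degree $n_j$. The values of the $d\log K_j$ on $\mathbf t$ are $1,0,1,0$, so $\omega(\mathbf t,\cdot)=dK/x^N$ and $\omega(\mathbf t,\mathbf e)=N$. Hence
\begin{equation}\label{e:split}
\E=\OO\mathbf t\oplus\OO\mathbf e\oplus\E',
\end{equation}
where $\E'$ is the orthogonal complement of $\mathbf t$ and $\mathbf e$.

\begin{prop}\label{p:merge}
Let $k=3$ and let $T\in\Irr(l'')$ be unbalanced. If $C_1,C_2\in\Irr(l')$ lie in the same connected component of $Y^\circ_{l'}$, then $C_1\lhd T=C_2\lhd T$.
\end{prop}

\begin{proof}
It suffices to show that each point $\mathbf y$ of $Y^\circ_{l'}\times T$ lies on only one component of $\Y$. Suppose otherwise. The spectrum of a Cohen--Macaulay local ring is connected in codimension one \cite{Ha}. So the singular locus of $\Y$ contains an irreducible divisor through $\mathbf y$. By Lemma~\ref{l:glue} this divisor is not contained in $\{\ep=0\}$. Hence there is a holomorphic arc $\tau\mapsto\mathbf y(\tau)$ of singular points, with $\mathbf y(0)=\mathbf y$ and with $\ep(\tau)\neq0$ for small $\tau\ne0$.

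Let $D=\frac{\ep}{d\ep/d\tau}\frac d{d\tau}$. Then $D\ep=\ep$, and $D\varphi\to0$ as $\tau\to0$ for every holomorphic function $\varphi(\tau)$. Determine $\Gamma_1,\dots,\Gamma_4$, and with them the $\gamma_j$, by the linear system
\[
\Gamma_2=\frac{Dq_1}{q_1},\quad \Gamma_3-\Gamma_1=\frac{Dq_2}{q_2},\quad \Gamma_4-\Gamma_2=\frac{Dq_3}{q_3},\quad \sum_{j=1}^3(n_{j+1}\Gamma_j-n_j\Gamma_{j+1})=0,
\]
whose determinant is $\pm N$. The first three right sides tend to $0$, $l_4$ and $-M$. Therefore
\[
(\Gamma_1,\Gamma_2,\Gamma_3,\Gamma_4)\to(-M,0,-l_3,-M),\qquad \gamma_4\to-l_4 .
\]
For $\tau\ne0$ put
\[
\delta_j=DF_j-\gamma_jF_j+\frac{\Gamma_4}NxF_j' .
\]
By \eqref{e:var} we have $dK(\delta)=0$. So $\delta$ is a global section of $\E$ orthogonal to $\mathbf t$. The constant $\omega(\mathbf e,\delta)$ can be evaluated at infinity, where \eqref{e:var} gives $\sum(n_{j+1}\Gamma_j-n_j\Gamma_{j+1})=0$. Thus $\delta$ is a section of $\E'$. By \eqref{e:split} and Lemma~\ref{l:zeros}, $\delta_1$ and $\delta_4$ have two common zeros.

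As $\tau\to0$, $\delta_1$ tends to $\frac MN(NF_1-xF_1')$, which has degree exactly $l_1$. So all zeros of $\delta_1$ on $\PP^1$ stay in a fixed disc in $\C$. Writing $V=\sum V_iy^i$, we have
\[
\ep^{l_4}\delta_4=\sum_i\Big(DV_i+\big(i-l_4-\gamma_4+\tfrac{i\Gamma_4}N\big)V_i\Big)\ep^ix^i .
\]
Hence $\ep^{l_4-1}\delta_4'(x)$ tends, uniformly on this disc, to the constant $(1-M/N)V_1(\mathbf y)$. This constant is nonzero because $T$ is unbalanced. So for small $\tau$ the polynomial $\delta_4$ is injective on the disc, and has at most one zero there, which is simple. This is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

By Corollary~\ref{c:exist} and Section~\ref{s:period}, part (1) follows once we show that there are at most $g$ primitive components.

\subsection{The case $k\ge3$}
We use induction on $k$. Let $g'$, $g''$ and $\bar g$ be the greatest common divisors of the compositions obtained from $l$ by merging the last two parts, the first two parts, and both pairs. Then $g'$ and $g''$ divide $\bar g$, and $\gcd(g',g'')=g$ because $k\ge3$.

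Every component of $Y_l$ has the form $S\rhd C\lhd T$. Call the middle factor $C$ \emph{good} if $k=3$ or $C$ is primitive. By Section~\ref{s:neck} and Corollary~\ref{c:exist}, $\kappa_{\bar g}$ takes all admissible values on good components. The following facts and their mirror images hold.
\begin{itemize}
\item[(A)] If $T$ is unbalanced, $C$ and $C'$ are good, and $\kappa_{g'}(S\rhd C)=\kappa_{g'}(S'\rhd C')$, then $S\rhd C\lhd T=S'\rhd C'\lhd T$.
\item[(B)] For a composition with $k$ parts, each primitive component can be written as $C\lhd T$ with $C$ primitive, and also as $C\lhd T$ with $C$ good and $T$ unbalanced.
\end{itemize}
For $k=3$, (A) follows from Propositions~\ref{p:conn} and~\ref{p:merge}, and (B) is Proposition~\ref{p:key}. For $k\ge4$ both follow from the induction hypothesis. In (A) we have $S\rhd C=S'\rhd C'$. In (B) we take $T$ to be the arc, and choose a primitive $C$ with the required invariant by Corollary~\ref{c:exist}.

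Let $X=S\rhd C\lhd T$ be primitive, and let $d$ be the period of $C\lhd T$. It is prime to the period of $S$. Applying (B) to the composition divided by $d$, we rewrite $C\lhd T$ so that $C$ has period exactly $d$. Then $S\rhd C$ is primitive. By the mirror image of (B), we rewrite $S\rhd C$ so that $S$ is unbalanced and $C$ is good.

By the mirror image of (A), we can now replace $T$ by the arc $T_0$, at the cost of replacing $C$ by another good component. By (A) we can then replace $S$ by the arc $S_0$ in the same way. So every primitive component is $S_0\rhd C\lhd T_0$ for some good $C$.

By (A) and its mirror image, this component is determined by $\kappa_{g'}(C)$, and also by $\kappa_{g''}(C)$. As a function of $\kappa_{\bar g}(C)$ it is therefore invariant under $\mu_{\bar g/g'}$ and $\mu_{\bar g/g''}$. These groups generate $\mu_{\bar g/g}$, so the function takes at most $g$ values.

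\subsection{The case $k=2$}
Here $g=1$, and we use the notation of Section~\ref{s:two}. If $c=1$, then $NF_2+xF_2'$ has only one zero. So $Y_l^\circ$ is smooth by Corollary~\ref{c:cusp}, and irreducible by Proposition~\ref{p:conn}. Otherwise we may reverse $l$ if necessary and assume that $\gcd(N,M)=1$. Reduction modulo primes will take the place of the third step.

Let $S\subset\mu_N$ and $T\subset\mu_M$ have $a$ and $b$ elements. Let $\mathbf y(S,T)\in\Y$ be the point with $\ep=0$ and $uV(0)=v=-1$ at which $F_1$ and $V$ have root sets $S$ and $T$. We write $S\lhd T$ for the corresponding component, and $\Sigma S$ for the sum of the elements of $S$. A \emph{$p$-move} is a permutation of $\mu_n$ which preserves every coset of the Sylow $p$-subgroup. The $p$-moves for all $p\mid n$ generate the symmetric group on $\mu_n$.

\begin{lem}\label{l:both}
Every component $C$ is of the form $S\lhd T$ with $\Sigma S\ne0$ and $\Sigma T\ne0$.
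\end{lem}

\begin{proof}
Suppose $\alpha_1\beta_1=0$ on all right branches of $C$. By \eqref{e:bethe} and \eqref{e:fht},
\[
\ep h_1=\bar\beta_1-\tfrac bM\alpha_1\ep+O(\ep^2),\qquad t_1=\bar\alpha_1-\tfrac MN\beta_1\ep+O(\ep^2).
\]
So $h_1t_1$ is bounded on all right and left branches. It has degree zero, so by \eqref{e:ord} its characteristic polynomial has constant coefficients. Hence $h_1t_1$ is a constant $\nu$, and $\nu\ne0$ by Proposition~\ref{p:key}.

The squared modulus of the leading coefficient of $h_1$ is then $|\nu|$ on each left branch. On a right branch it is $\frac NM|\nu|$ if $\beta_1\ne0$, and $\frac bM|\nu|$ if $\beta_1=0$. Let $e_1>0$ and $e_2$ be the numbers of right branches of these two kinds. Since $h_1$ is a unit on $C$, its norm is a monomial, whose leading coefficient has the same modulus along both paths. So $N^{e_1}b^{e_2}=M^{e_1+e_2}$, contrary to $\gcd(N,M)=1$.
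\end{proof}

\begin{lem}\label{l:move}
If a prime $p\mid N$ does not divide $\Sigma T$ in $\Z[\mu_M]$, then $S\lhd T$ is unchanged by $p$-moves of $S$. If a prime $p\mid M$ does not divide $\Sigma S$ in $\Z[\mu_N]$, then $S\lhd T$ is unchanged by $p$-moves of $T$.
\end{lem}

\begin{proof}
Take a number field containing $\mu_{NM}$ over which all components are defined. In the first case $p$ is unramified in $\Z[\mu_M]$, so there is a prime $\mathfrak p\mid p$ at which $V_1=-V_0\overline{\Sigma T}$ is a unit. In the second case we similarly choose $\mathfrak p\mid p$ at which $\Sigma S$ is a unit.

Define $\Y$ by \eqref{e:fam} over the ring of $\mathfrak p$-integers, and let $\mathcal R$ be its local ring at the reduction of $\mathbf y(S,T)$. A $p$-move does not change this reduction. So it suffices to show that $\mathcal R$ is normal, and hence a domain.

The fiber of $\pi$ through the closed point is finite. So $\mathcal R$ is a complete intersection, and $(p,\ep)$ has height two. A height one prime containing $\ep$ therefore lies in characteristic zero, where $\Y$ is smooth along $\ep=0$. By Serre's criterion it remains to prove smoothness at each prime $\mathfrak q\not\ni\ep$. Choose a valuation ring, in an algebraic closure of the residue field at $\mathfrak q$, which dominates $\mathcal R/\mathfrak q$. The coefficients of $F_1$ and $V$ are integral, and $\ep$ is a nonzero nonunit. By Corollary~\ref{c:cusp} it is enough to show that
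\[
NF_1-xF_1'=\sum_i(M+i)\sigma^{(1)}_ix^{a-i}\quad\text{and}\quad \ep^b(NF_3-xF_3')=\sum_i(N-i)V_i\ep^ix^i
\]
do not have two common zeros on $\PP^1$. Here $\sigma_0^{(1)}=1$.

If $p\mid N$, then $M$ is a unit, so all zeros of the first section are integral. The divided difference of the second at two integral points, distinct or not, is $\ep$ times a unit, because $(N-1)V_1$ is a unit. So it does not vanish. If $p\mid M$, use the coordinate $1/(\ep x)$ and exchange the roles of the two sections. The relevant units are then $NV_0$ and $(M+1)\sigma_1^{(1)}$.
\end{proof}

\begin{lem}\label{l:roots}
Let $n\ge2$ have $r$ distinct prime factors, and let $S\subset\mu_n$ with $\Sigma S\ne0$.
\begin{enumerate}
\item Any integer dividing $\Sigma S$ is at most $2^{r-1}$.
\item For each prime $p\mid n$ there is a $p$-move after which $\Sigma S$ is divisible by no rational prime coprime to $n$.
\end{enumerate}
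\end{lem}

\begin{proof}
We have $\Z[\mu_n]=\bigotimes_p\Z[\mu_{p^e}]$. Consider the function on $\mu_{p^e}$ which is $1$ at $1$, is $-1$ at one element of order $p$, and is $0$ elsewhere. It sums to zero on the cosets of $\mu_p$, so it extends linearly to $\Z[\mu_{p^e}]$. The tensor product is a linear form $\lambda:\Z[\mu_n]\to\Z$. It takes each of the values $\pm1$ on $2^{r-1}$ elements of $\mu_n$, and vanishes on the others. Some $\zeta\in\mu_n$ has $\lambda(\zeta\Sigma S)\ne0$, which proves (1).

For (2), note that $S$ fills some coset of $\mu_{p^e}$ only partly, since $\Sigma S\neq0$. After a rotation we may assume that this coset meets the support of $\lambda$. Full and empty cosets contribute $0$ to $\lambda(\Sigma S)$. Each partly filled coset meeting the support can be rearranged to contribute $1$ or $-1$, and also $0$ if $p^e>2$. So we can arrange that $\lambda(\Sigma S)=1$, or that $\lambda(\Sigma S)\in\{1,2\}$ if $p^e=2$.
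\end{proof}

Call $S$ \emph{free} if no prime factor of $M$ divides $\Sigma S$, and call $T$ free if no prime factor of $N$ divides $\Sigma T$. Free sets exist, by Lemma~\ref{l:roots}(2) applied to arcs. By Lemma~\ref{l:move}, $S\lhd T$ is independent of $T$ when $S$ is free, and independent of $S$ when $T$ is free. So all pairs with a free member give the same component.

Now write an arbitrary component as in Lemma~\ref{l:both}. Suppose $N$ has at least as many prime factors as $M$. By Lemma~\ref{l:roots}(1) their product does not divide $\Sigma T$, so one of them, $p$, does not. By Lemmas~\ref{l:move} and~\ref{l:roots}(2), a $p$-move makes $S$ free without changing the component. In the opposite case we make $T$ free. Hence $Y_l$ is irreducible, and part (1) is proved.

\subsection{The critical locus}
The function $\sigma^{(1)}_1$ vanishes on every component which is not primitive. By Theorem~\ref{t:R} the image of $\phi$ is disjoint from these components. We must show that it meets all the others.

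Define the Toeplitz minors $\Delta_{r,s}=\det(b_{s+i-j})_{i,j=1}^r$, with $\Delta_{0,s}=1$ and $\Delta_{-1,s}=0$. Then $\Delta_{r,0}=1$, and $\Delta_{r,-1}=0$ for $r\ge1$. The Desnanot--Jacobi identity reads
\begin{equation}\label{e:DJ}
\Delta_{r,s}^2=\Delta_{r,s+1}\Delta_{r,s-1}+\Delta_{r+1,s}\Delta_{r-1,s},\qquad r,s\ge0,\ (r,s)\ne(0,0).
\end{equation}
We also have
\begin{equation}\label{e:vanish}
\Delta_{r,s}=0\qquad\text{if } r,s\ge1,\ r+s\le N\text{ and }(r,s)\notin\Lambda .
\end{equation}
To see this, choose $j\ge0$ with $n_j<r\le n_{j+1}$. Then $s>N-n_{j+1}$, so by \eqref{e:euler} the coefficients of $x^s,\dots,x^{s+r-1}$ in $K_jB$ vanish. The coefficients of $K_j$ thus give a null vector of the matrix.

Let $O\subset Y_l^\circ$ be the open set where $\Delta_{r,s}\ne0$ for all $(r,s)\in\Lambda$.

\begin{lem}\label{l:O}
The set $O$ meets every primitive component.
\end{lem}

\begin{proof}
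It suffices to treat one minor at a time. Let $r\le n_j$ and $s\le N-n_j$. On the arc in $\Irr(n_j,N-n_j)$, the minor $\Delta_{r,s}$ is a nonzero multiple of the Schur polynomial of shape $(r^s)$ at $1,\zeta,\dots,\zeta^{N-n_j-1}$, where $\zeta=e^{2\pi i/N}$. By the hook-content formula this is a power of $\zeta$ times a product of factors $(1-\zeta^m)^{\pm1}$ with $0<m<N$. So it is nonzero. By part (1) of the theorem, the components in Corollary~\ref{c:exist} are all the primitive ones, for any given $j$. Now apply Lemma~\ref{l:props}(3).
\end{proof}

The next construction is a form of the classical quotient-difference scheme. For Grassmannians, compare \cite{MR} and \cite[Section 3]{CK}.

\begin{lem}\label{l:psi}
The formula $z_{r,s}=\Delta_{r-1,s}/\Delta_{r,s-1}$ defines an injective morphism $\psi:O\to Z^{\circ,crit}$.
\end{lem}

\begin{proof}
The formula gives a unit on $O$ at every vertex. For $(r,s)\in\Lambda$ the outgoing arrows have the values
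\[
o_1=\frac{\Delta_{r-1,s+1}\Delta_{r,s-1}}{\Delta_{r,s}\Delta_{r-1,s}},\qquad
o_2=\frac{\Delta_{r-2,s}\Delta_{r,s-1}}{\Delta_{r-1,s-1}\Delta_{r-1,s}},
\]
and the incoming arrows have the values
\[
i_1=\frac{\Delta_{r+1,s-1}\Delta_{r-1,s}}{\Delta_{r,s}\Delta_{r,s-1}},\qquad
i_2=\frac{\Delta_{r,s-2}\Delta_{r-1,s}}{\Delta_{r-1,s-1}\Delta_{r,s-1}}.
\]
If one of these arrows is absent from the graph, the first factor in its numerator vanishes, by \eqref{e:vanish} or by our conventions. Applying \eqref{e:DJ} at $(r,s-1)$ and $(r-1,s)$ gives
\[
o_1-i_1=\frac{\Delta_{r-1,s+1}\Delta_{r,s-2}-\Delta_{r-2,s}\Delta_{r+1,s-1}}{\Delta_{r-1,s}\Delta_{r,s-1}}=i_2-o_2 .
\]
This is the critical point equation.

For injectivity, note that $z_{1,1}/z_{1,s+1}=b_s$ for $s\le N-n_1$. These values determine the monic polynomial $B$. The Euclidean algorithm for $x^N$ and $B$ then recovers all $F_j$ and $q_j$.
\end{proof}

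By Lemma~\ref{l:O} we can choose $g$ disjoint nonempty open subsets of $O$, one in each primitive component. Their images under the injective map $\phi\circ\psi$ are disjoint irreducible constructible sets of dimension $k$. So they are dense in $g$ distinct components, which must be the primitive ones. This proves (2).

Over a generic point $q$ is \'etale. So by Theorem~\ref{t:R} the critical points are nondegenerate, and by (2) their number is the total degree $e(l)$ of the primitive components. Section~\ref{s:period} gives $\binom Nl=\sum_{d\mid g}e(l/d)$, and (3) follows by M\"obius inversion. \qed

\begin{proof}[Proof of Corollary~\ref{c:main}]
The totally positive part lies in the image of $\phi$, and the quantum parameters map it onto $\R_{>0}^k$ \cite[Proposition 10.1 and Theorem 10.2]{R06}. So its Zariski closure has dimension $k$. If $g=1$, then Theorem~\ref{t:main} applies, and $Y_P$ is irreducible. It is reduced by Lemma~\ref{l:glue}. This gives (2), (3) and (4). If $g>1$, there are both primitive components and components of larger period, and the latter are disjoint from the image of $\phi$. So (2), (3) and (4) fail.
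\end{proof}

\section{Examples}\label{s:ex}

\subsection{}
For flags of dimensions $2,4,6$ in $\C^8$ the cohomology has dimension $2520$, and $Y_P$ has three components. One of them is the image under $x\mapsto x^2$ of the stratum for full flags in $\C^4$, and has degree $24$. The mirror sees the other two, and generically has $2496$ critical points. For flags of the same dimensions in $\C^9$ the stratum is irreducible, and the mirror generically has all $7560$ critical points.

\subsection{}
Grassmannians have to be excluded. For $Gr_2(\C^5)$ there are two necklaces, although $g=1$. For $Gr_5(\C^{12})$ we also have $g=1$, but $\sigma^{(1)}_1$ vanishes on the necklace $\mu_3\cup\{\pm i\}$. So the mirror misses this primitive component.

\subsection{}
For an arbitrary two-step flag variety our arguments show that $Y_l^\circ$ has exactly $g$ connected components and at least $\sum_{d\mid g}d$ irreducible ones. They also show that the number in Theorem~\ref{t:main}(3) is an upper bound for the generic number of critical points. We do not know whether two primitive components can meet. If they cannot, the proof above gives the following.

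\begin{conj}
The conclusions of Theorem~\ref{t:main} hold for all two-step flag varieties.
\end{conj}

\end{document}
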